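\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\two}{\mathbf{2}}
\newcommand{\W}{\mathcal{W}}

\title{Packing Odd Trails by Splitting Off Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with a set of \emph{terminals} $T$, in which all other vertices have even degree and all edges have capacity~2. Akhmedov and Babenko proved that some maximum fractional packing of odd $T$-walks in $G$ is integer and consists of \emph{trails}, and that such a packing can be found in polynomial time.

We give a short proof of this theorem that needs only Menger's theorem and elementary properties of cuts. A single-commodity flow assigns signs to the edges. We split off pairs of edges for as long as possible, double what remains, and split off again. After the first round every remaining edge lies in a minimum terminal cut, and this prevents the walks built in the second round from repeating an edge.
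\end{abstract}

\section{Introduction}

All graphs are finite and undirected and may have parallel edges. The input graph $G$ has no loops.

Fix a set $T\subseteq V(G)$ of \textbf{terminals} and call the other vertices \textbf{inner}. We wish to pack walks of odd length between distinct terminals, subject to edge capacities. Without the parity requirement every walk can be shortened to a path. With it, a walk may be unable to avoid repeating even an edge: it may run along the edge, go around an odd cycle, and come back along the same edge. So packing \textbf{trails}, which repeat no edge, is a different problem from packing walks.

Schrijver and Seymour~\cite{SS} found a min-max formula for fractional packings of odd paths between two terminals. Akhmedov and Babenko~\cite{AB} studied odd walks and trails with any number of terminals. Their main theorem concerns \textbf{inner Eulerian} graphs, in which every inner vertex has even degree. It says that if all capacities equal~2, then an integer packing of odd trails achieves the fractional optimum for odd walks.

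\subsection{Our results}

\textbf{First}, we give a new proof of this theorem, including its polynomial time bound (Theorem~\ref{thm:main}). The proof is self-contained apart from Menger's theorem and its algorithmic form.

\textbf{Second}, the proof identifies the optimum with the size of a minimum cut in an auxiliary graph. In the Appendix, which is not needed for the main theorem, we deduce from this the min-max formula of~\cite{AB} for odd walks with arbitrary capacities. That paper also gives a strongly polynomial algorithm for packing odd walks with arbitrary capacities; we neither use nor reprove it.

\subsection{Our techniques}

The proof in~\cite{AB} starts from an optimal integer packing of walks, supplied by a multiflow theorem of Karzanov, and then repairs it. It reduces to inner degrees at most~3 and distinguishes four ways in which a walk can repeat an edge. In the hardest case it deletes an edge and recomputes the packing, using the theorem of Lov\'asz~\cite{Lov} and Cherkassky~\cite{Che} and its bidirected version due to Babenko and Karzanov~\cite{BK}.

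Our algorithm never creates a repeated edge, so nothing has to be repaired. The reason is that a walk in a packing that saturates a minimum terminal cut crosses this cut at most once. Edges in such cuts are therefore never repeated. Any other edge can be split off \emph{before} the edges are doubled, since in an inner Eulerian graph a terminal cut that is not minimum has slack at least~2.

\subsection{Related work}

Three devices are taken from~\cite{AB}: moving the terminals to new pendant vertices, the bipartite double cover, and balanced signs that control parity. Splitting off goes back to Lov\'asz~\cite{Lov}. Lemma~\ref{lem:irreducible}(b) is in substance the theorem of~\cite{BK}, which is proved there by augmentation. We prove it by the classical uncrossing argument for multiflows; see \cite{FKS} and \cite[Ch.~73]{Sch}. The new ingredients are the round of splitting before doubling, and the observation that an ordinary maximum flow suffices to choose the signs. We know of no proof of Theorem~\ref{thm:main} other than the original one.

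For edge-disjoint odd trails between two terminals, an approximate min-max relation is proved in~\cite{IS}. Decompositions of Eulerian graphs into odd closed trails through one vertex are treated in~\cite{McC}.

\section{Packings, cuts and other notation}

We assume $|T|\ge 2$, since otherwise there is nothing to pack.

\begin{definition}
A \textbf{$T$-walk} is a walk whose endpoints are distinct terminals; it may pass through terminals on the way. It is a \textbf{$T$-trail} if its edges are distinct, and it is \textbf{odd} if its length is odd.

Given $cap\colon E(G)\to\RR_+$, a \textbf{packing} in $(G,T,cap)$ is a finite family of $T$-walks $W_i$ with weights $\alpha_i\ge0$ such that $\sum_i\alpha_i n_i(e)\le cap(e)$ for every edge $e$. Here $n_i(e)$ counts the occurrences of $e$ in $W_i$. The \textbf{value} of the packing is $\sum_i\alpha_i$, and the packing is \textbf{integer} if all weights are integers. We write $\two$ for the capacity function that equals~2 everywhere.
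\end{definition}

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and put $d(X):=|\delta(X)|$. We write $\delta(v)$ for $\delta(\{v\})$, and $f(F)$ for $\sum_{e\in F}f(e)$.

\begin{definition}
For $t\in T$, a \textbf{$t$-cut} is a vertex set $X$ with $X\cap T=\{t\}$. The minimum of $d(X)$ over all $t$-cuts is denoted by $\lambda_t$. The graph is \textbf{saturated} if $\lambda_t=\deg t$ for all $t\in T$.
\end{definition}

Counting edges gives the following standard relations in any graph, loops allowed:
\begin{align}
d(X)+d(Y)&\ge d(X\cap Y)+d(X\cup Y),\label{eq:sub}\\
d(X)+d(Y)&= d(X-Y)+d(Y-X)+2m,\label{eq:posi}
\end{align}
where $m$ is the number of edges from $X\cap Y$ to the complement of $X\cup Y$. If the graph is inner Eulerian, then summing degrees over $X$ gives
\begin{equation}\label{eq:parity}
d(X)\equiv\deg t \pmod 2\qquad\text{for every $t$-cut $X$.}
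\end{equation}

\section{Odd $T$-trail packing algorithm}

\begin{theorem}[Akhmedov and Babenko~\cite{AB}]\label{thm:main}
Let $G$ be inner Eulerian. In polynomial time one can find an integer packing of odd $T$-trails in $(G,T,\two)$ whose value is maximum among all fractional packings of odd $T$-walks in $(G,T,\two)$.
\end{theorem}

Section~\ref{sec:evac} reduces the theorem to saturated graphs. Section~\ref{sec:sign} gives an upper bound $\mu$ and a signing of the edges that records it. Section~\ref{sec:split} describes splitting off, and Section~\ref{sec:end} applies it twice to obtain $\mu$ odd trails.

\subsection{Terminal evacuation}\label{sec:evac}

For each $t\in T$ add a new vertex $t^*$, joined to $t$ by $\lambda_t$ parallel edges. Call the resulting graph $G^*$ and let its terminal set be $T^*:=\{t^*\mid t\in T\}$. It has at most $3|E(G)|$ edges.

\begin{lemma}\label{lem:evac}
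If $G$ is inner Eulerian, then $G^*$ is inner Eulerian and saturated. Moreover, Theorem~\ref{thm:main} for $(G^*,T^*)$ implies Theorem~\ref{thm:main} for $(G,T)$.
\end{lemma}

\begin{proof}
The degree of $t\in T$ in $G^*$ is $\deg_G t+\lambda_t$, which is even by~\eqref{eq:parity}.

Choose a minimum $s$-cut $X_s$ in $G$ for each $s\in T$. Let $X\cup\{t^*\}$ be a $t^*$-cut, where $X\subseteq V(G)$. If $t\notin X$, then all $\lambda_t$ edges at $t^*$ leave this cut. If $t\in X$, put $S:=(X\cap T)-\{t\}$. Then $Z:=X-\bigcup_{s\in S}X_s$ is a $t$-cut in $G$, and
\[
\lambda_t\le d_G(Z)\le d_G(X)+\sum_{s\in S}d_G(X_s)=d_{G^*}(X\cup\{t^*\}).
\]
Since $\deg t^*=\lambda_t$, the graph $G^*$ is saturated.

In a packing in $(G,T,\two)$ the walks with an endpoint at $t$ all cross $\delta(X_t)$, so their total weight is at most $2\lambda_t$. Extend each walk by a new edge at both ends, spreading the weight evenly over parallel edges. This gives a packing in $(G^*,T^*,\two)$ with the same value and the same parities. Conversely, erase all new edges from an odd $T^*$-trail. These are its first edge, its last edge, and possibly some detours $t,t^*,t$. What remains is an odd $T$-trail.
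\end{proof}

\subsection{Initial signing}\label{sec:sign}

The \textbf{double cover} $\wt G$ has vertices $v$ and $v'$ for each $v\in V(G)$, and edges $uv'$ and $u'v$ for each edge $uv$ of $G$. For $X\subseteq V(G)$ put $X':=\{v'\mid v\in X\}$. Let $\mu(G)$ be the minimum size of an edge cut separating $T$ from $T'$ in $\wt G$.

\begin{lemma}\label{lem:sign}
Let $G$ be inner Eulerian and $\mu:=\mu(G)$.
\begin{enumerate}
\item[(a)] Every packing of odd $T$-walks in $(G,T,\two)$ has value at most $\mu$.
\item[(b)] In polynomial time one can find $\sigma\colon E(G)\to\{-1,0,1\}$ such that $\sigma(\delta(v))=0$ for each inner vertex $v$ and $\sum_{t\in T}\sigma(\delta(t))=\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An odd walk from $s$ to $t$ has two lifts to $\wt G$, one from $s$ to $t'$ and one from $s'$ to $t$. Together they use each of the two edges above $e$ as often as the walk uses $e$. So the lifts of a packing of value $p$ have total weight $2p$ and put load at most~2 on each edge. They all cross a minimum cut between $T$ and $T'$, whence $2p\le2\mu$.

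(b) By Menger's theorem we can find $\mu$ edge-disjoint paths from $T$ to $T'$ in $\wt G$. After their edges are removed, all degrees outside $T\cup T'$ are still even. Hence the remaining edges decompose into closed trails and trails with both endpoints in $T\cup T'$. By maximality, none of these trails connects $T$ to $T'$.

Orient the $\mu$ paths from $T$ to $T'$, and each other trail in either of its two directions. Then every vertex outside $T\cup T'$ has equal indegree and outdegree, while the net outflow from $T$ and the net inflow to $T'$ both equal $\mu$. Let $f$ be $1$ on the edges directed from $V(G)$ to $V(G)'$ and $-1$ on the others, and put
\[
\sigma(uv):=\tfrac12\bigl(f(uv')+f(u'v)\bigr).
\]
Then $\sigma(\delta(v))$ is the average of the net outflow from $v$ and the net inflow to $v'$. Both claims follow.
\end{proof}

\subsection{Splitting off}\label{sec:split}

To keep track of the original edges, we describe splitting off as concatenation of walks.

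\begin{definition}
A \textbf{signed walk} is a walk of positive length in $G$ in which each occurrence of an edge has a sign in $\{-1,0,1\}$, and any two consecutive signs sum to~0. It has two \textbf{ends}, even if it is closed. They carry the signs of its first and last edge. A vertex set \textbf{separates} the walk if it contains exactly one of the ends.

A \textbf{system} is a finite multiset $\W$ of signed walks. We write $d_\W(X)$ for the number of its walks separated by $X$, and $\deg_\W v$ for the number of ends at $v$. The \textbf{charge} of $\W$ is the sum of the signs of all ends at terminals.
\end{definition}

Thus $d_\W$ and $\deg_\W$ are the cut and degree functions of the graph that has one edge (possibly a loop) for each walk. In particular, \eqref{eq:sub} and \eqref{eq:posi} hold for $d_\W$.

\begin{definition}
A system $\W$ is \textbf{feasible} if
\begin{enumerate}
\item[(F1)] at each inner vertex the number of ends is even and their signs sum to~0;
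\item[(F2)] $d_\W(X)\ge\deg_\W t$ for every $t\in T$ and every $t$-cut $X$.
\end{enumerate}
The $t$-cuts attaining equality in (F2), and their complements, are called \textbf{tight}.
\end{definition}

Applying (F2) to $X=\{t\}$ shows that $\{t\}$ is tight and that no walk has both ends at $t$. Also, since $d_\W$ is invariant under complementation, (F2) gives:
\begin{enumerate}
\item[($*$)] If $X$ is tight and $Z\cap T$ equals $X\cap T$ or $T-X$, then $d_\W(Z)\ge d_\W(X)$, and $Z$ is tight in case of equality.
\end{enumerate}

\begin{definition}
Two distinct ends are \textbf{partners} if they lie at the same inner vertex and their signs sum to~0. To \textbf{join} partners means to concatenate their walks at these ends or, if both ends belong to one closed walk, to delete that walk. A join in a feasible system is \textbf{admissible} if the result is feasible. A feasible system is \textbf{irreducible} if it has no admissible join.
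\end{definition}

Every join preserves (F1), the charge and the degrees of the terminals. It also lowers the number of walks by one.

\begin{lemma}\label{lem:partners}
In an irreducible system, for any two partners there is a tight set that separates the walks of both.
\end{lemma}

\begin{proof}
Joining the partners lowers $d_\W(X)$ by~2 if $X$ separates both walks, and leaves it unchanged otherwise. The join violates (F2), so some $t$-cut $X$ separates both walks and has $d_\W(X)\le\deg_\W t+1$. By (F1), relation~\eqref{eq:parity} holds for $\W$. Hence $X$ is tight.
\end{proof}

\begin{lemma}\label{lem:irreducible}
Let $\W$ be irreducible.
\begin{enumerate}
\item[(a)] Every walk in $\W$ is separated by a tight set.
\item[(b)] If no sign in $\W$ is~0, then every walk in $\W$ is a $T$-walk.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A walk with an end at a terminal $t$ is separated by $\{t\}$. At an inner vertex, by (F1), there are equally many ends of signs $1$ and $-1$, and hence an even number of ends of sign~0. So every end there has a partner, and Lemma~\ref{lem:partners} applies.

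(b) Write $d:=d_\W$. It suffices to show that no end lies at an inner vertex. Suppose that an inner vertex $v$ has $k\ge1$ positive and $k$ negative ends. Fix a positive end at $v$, let $W$ be its walk, and let $u$ be the location of the other end of $W$. Call a tight set \textbf{dangerous} if it contains $u$ but not $v$. By Lemma~\ref{lem:partners}, each walk with a negative end at $v$ has its other end in some dangerous set.

We claim that the union of two dangerous sets $X$ and $Y$ is dangerous. Each of $X\cap T$ and $Y\cap T$ is a singleton or the complement of a singleton in $T$. So these two sets are nested, or are disjoint, or cover $T$. If they are disjoint or cover $T$, then $(*)$ gives $d(X-Y)+d(Y-X)\ge d(X)+d(Y)$. This contradicts~\eqref{eq:posi}, where $m\ge1$ because of $W$. Hence they are nested, say $X\cap T\subseteq Y\cap T$. Then $d(X\cap Y)\ge d(X)$ by $(*)$, so $d(X\cup Y)\le d(Y)$ by~\eqref{eq:sub}. By $(*)$ again, $X\cup Y$ is tight, which proves the claim.

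Thus the union $X$ of all dangerous sets is dangerous. At least $k+1$ walks run from $v$ to $X$, namely $W$ and those with a negative end at $v$. Only $k-1$ other ends lie at $v$. Therefore
\[
d(X\cup\{v\})\le d(X)-(k+1)+(k-1)<d(X),
\]
contrary to $(*)$.
\end{proof}

\subsection{Concluding the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:evac} we may assume that $G$ is saturated. Take $\mu$ and $\sigma$ from Lemma~\ref{lem:sign}. By part (a) of that lemma, it is enough to find $\mu$ odd $T$-trails that together use each edge at most twice.

\medskip\noindent\textbf{First round.}
Regard each edge $e$ as a walk of length one with sign $\sigma(e)$. This system has charge $\mu$, and it is feasible because $G$ is inner Eulerian and saturated. Perform admissible joins in any order until an irreducible system $\W_1$ is reached. It consists of edge-disjoint trails.

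\medskip\noindent\textbf{Doubling.}
Form $\W_2$ from two copies of each trail of $\W_1$. If the trail has nonzero signs, both copies keep them. If its signs are~0, give one copy the signs $1,-1,1,\dots$ and the other the signs $-1,1,-1,\dots$. This doubles all degrees, all cut values, and the sum of the signs of the ends at each vertex. So $\W_2$ is feasible, has charge $2\mu$, and has the same tight sets as $\W_1$. None of its signs is~0.

\medskip\noindent\textbf{Second round.}
Perform admissible joins in $\W_2$ until an irreducible system $\W_3$ is reached. By Lemma~\ref{lem:irreducible}(b), it consists of $T$-walks, and together they use each edge of $G$ at most twice. Signs alternate along each walk, so an even walk contributes~0 to the charge and an odd walk contributes at most~2. The charge is $2\mu$, so at least $\mu$ of the walks are odd.

\medskip\noindent\textbf{No edge is repeated.}
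Each walk of $\W_3$ is a concatenation of members of $\W_2$. If it repeats an edge, it contains both copies of some trail $P\in\W_1$. By Lemma~\ref{lem:irreducible}(a), $P$ is separated by a $t$-cut $X$ that is tight for $\W_1$, and hence for $\W_2$. Put
\[
N:=d_{\W_2}(X)=\deg_{\W_2}t=\deg_{\W_3}t.
\]
Exactly $N$ members of $\W_2$ are separated by $X$, and both copies of $P$ are among them. Each of the $N$ walks of $\W_3$ with an end at $t$ has its other end outside $X$, so it contains at least one of these members. No member lies in two walks. Hence no walk contains two of them, and all walks of $\W_3$ are trails.

\medskip\noindent\textbf{Running time.}
The two rounds make at most $3|E(G)|$ joins in total. To find an admissible join, try the $O(|E(G)|^2)$ pairs of partners and test (F2) for each by $|T|$ minimum cut computations. All of this takes polynomial time.
\end{proof}

\appendix

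\section{Proof of the barrier formula}

\begin{definition}[\cite{AB}, after \cite{SS}]
A \textbf{barrier} is a subgraph $B$ of $G$ that contains all terminals and no odd $T$-walk. Let $I(B):=\delta(V(B))$, and let $U(B)$ consist of the edges outside $E(B)$ with both ends in $V(B)$. Put $cap(B):=\frac12cap(I(B))+cap(U(B))$.
\end{definition}

\begin{theorem}[\cite{AB}]
For any $G$, $T$ and $cap\colon E(G)\to\RR_+$, the maximum value of a packing of odd $T$-walks equals the minimum of $cap(B)$ over all barriers $B$.
\end{theorem}

\begin{proof}
An odd $T$-walk uses an edge of $U(B)$ or crosses $I(B)$ at least twice. So no packing has value above $cap(B)$.

For the converse, first let $G$ be inner Eulerian and $cap=\two$. We have shown that the maximum equals $\mu:=\mu(G^*)$. Let $\gamma(X)$ denote the set of edges of $G$ inside $X$. For disjoint $L,R\subseteq V(G)$ with union $S$, the number of edges leaving $T^*\cup L\cup R'$ in the double cover of $G^*$ is
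\[
\Phi(L,R):=d_G(S)+2|\gamma(L)|+2|\gamma(R)|+\sum_{t\in T-S}\lambda_t+2\sum_{t\in T\cap L}\lambda_t .
\]
The minimum of $\Phi$ is $\mu$. Indeed, let $Y\supseteq T^*$ be a side of a minimum cut in the double cover. Then so is the complement $Z$ of the image of $Y$ under $v\leftrightarrow v'$. By~\eqref{eq:sub} so is $Y\cap Z$, and this set contains no pair $v,v'$.

Choose $L,R$ with $\Phi(L,R)=\mu$ and $S$ inclusion-minimal. For $t\in T-R$ let $X_t$ be an inclusion-minimal minimum $t$-cut in $G$. By~\eqref{eq:posi}, these cuts are pairwise disjoint. Now consider removing the vertices of one $X_t$ from $L$ and $R$.
\begin{itemize}
\item If $t\in L$, then $d_G(S)$ grows by at most $\lambda_t$, while the terminal sums in $\Phi$ drop by $\lambda_t$.
\item If $t\notin S$, then $X_t-S$ is a $t$-cut, so \eqref{eq:posi} gives $d_G(S-X_t)\le d_G(S)$.
\end{itemize}
In neither case does $\Phi$ grow. By minimality every $X_t$ is disjoint from $S$, and in particular $T\cap L=\varnothing$.

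Let $B$ consist of the vertex set $S$ with all edges between $L$ and $R$, together with the subgraphs induced by the sets $X_t$. The first piece is bipartite with all its terminals in $R$, and each other piece has just one terminal. So $B$ is a barrier, and
\[
cap(B)=|I(B)|+2|U(B)|=d_G(S)+\sum_{t\in T-R}d_G(X_t)+2|\gamma(L)|+2|\gamma(R)|=\mu .
\]

If the capacities are rational, scale them to multiples of~4 and replace each edge $e$ by $cap(e)/2$ parallel edges of capacity~2. The new graph is inner Eulerian, and its packings project to packings in $G$. Each of its barriers gives a barrier of $G$ of no larger capacity: keep an edge whenever one of its copies is kept.

Finally, approximate real capacities from below by rational ones. There are finitely many barriers, so the minimum is continuous in $cap$. The maximum is attained, since deleting even closed subwalks leaves only walks of length less than $2|V(G)|$.
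\end{proof}

\end{document}
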